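\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inj}{\operatorname{InjRad}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sO}{\mathsf O}
\newcommand{\cE}{\mathcal E}

\title{A Geometric Characterization of Quantum Mixing on Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when a sequence of compact hyperbolic surfaces is quantum mixing for bounded multiplication observables. Nothing is assumed about the surfaces, and the energy windows may be fixed, grow, or move to infinity at any speed. In a fixed window, quantum mixing holds if and only if the surfaces Benjamini--Schramm converge to the hyperbolic plane, have no macroscopic bottleneck, and the logarithms of the lengths of their short geodesics have a sum that is negligible compared with the area. This strengthens the theorems of Le Masson--Sahlsten and of Hippi and provides their converse. We also obtain an asymptotic formula for the mean square of the transition amplitudes. The converse rests on a rigidity theorem: a hyperbolic surface that is not simply connected admits no eigenmap into the unit sphere of a Hilbert space.
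\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The quantum ergodicity theorem \cite{Shn74,Zel87,CdV85} says that most high-energy Laplace eigenfunctions equidistribute when the geodesic flow is ergodic. Zelditch \cite{Zel90,Zel96} and Sunada \cite{Sun97} turned it into an equivalence by adding conditions on the off-diagonal matrix elements of observables. Ergodicity and weak mixing of the flow can thus be read off from the eigenfunctions.

In the large-scale regime the energy stays in a fixed window and the surface varies. Le Masson and Sahlsten \cite{LS17} proved quantum ergodicity for sequences of compact hyperbolic surfaces under three hypotheses: Benjamini--Schramm convergence to the hyperbolic plane \textbf{(BSC)}, a uniform spectral gap \textbf{(EXP)}, and a uniform lower bound on the injectivity radius \textbf{(UND)}. Hippi \cite{Hip25} proved quantum mixing under the same hypotheses. He asked whether they are necessary, whether the theorem can be completed to a characterization, and whether it extends to the bottom of the spectrum and to growing windows.

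Later work has widened the setting. It covers Schr\"odinger operators with potentials that are small in mean square \cite{HLMSU26}, local and pseudolocal observables \cite{AS26}, and locally symmetric spaces \cite{BMMP26}. All of these give sufficient conditions in bounded windows and assume Benjamini--Schramm convergence and uniform discreteness. In \cite{HLMSU26} the spectral gap is replaced by a decay assumption on the correlations of the observable, and the sharp geometric hypotheses are again posed as a problem. For graphs, Bordenave, Letrouit and Sabri \cite{BLS26} prove quantum mixing for asymptotically uncorrelated observables, and McKenzie \cite{McK22} shows by examples that neither expansion nor large girth suffices alone. We know of no earlier converse for surfaces.

\subsection{Main theorems}

By a surface we mean a compact connected orientable hyperbolic surface $X=\Gamma\backslash\HH$, of area $|X|$. Let $(\psi_j)_{j\ge0}$ be any orthonormal eigenbasis of $-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. Write $\lambda_j=\frac14+\rho_j^2$ with $\rho_j\in[0,\infty)\cup i(0,\frac12]$. For $a\in L^\infty(X)$ put
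\[
a_{jk}=\langle a\psi_k,\psi_j\rangle,\qquad \hat a_l=\langle a,\psi_l\rangle,\qquad \langle a\rangle=\frac1{|X|}\int_Xa .
\]
For an interval $I\subset[0,\infty)$ containing $N\ge1$ of the $\rho_j$, define
\[
\sD(a)=\frac1N\sum_{\rho_j\in I}|a_{jj}-\langle a\rangle|^2,\qquad
\sO(a;\tau,\delta)=\frac1N\sum_{\substack{\rho_j,\rho_k\in I,\ j\ne k\\|\rho_j-\rho_k-\tau|<\delta}}|a_{jk}|^2 .
\]
Given surfaces $X_n$ and windows $I_n$, we write $N_n,\sD_n,\sO_n$, and we omit the index $n$ from the eigendata. The three properties of \cite{Hip25} are the following. Each is required for \emph{every} uniformly bounded sequence $a_n\in L^\infty(X_n)$, and each includes the requirement that $N_n\ge1$ for large $n$.
\begin{itemize}
\item[(i)] $\lim_{n}\sD_n(a_n)=0$.
\item[(ii)] $\lim_{\delta\to0}\limsup_n\sO_n(a_n;0,\delta)=0$.
\item[(iii)] $\lim_{\delta\to0}\sup_{\tau\in\R}\limsup_n\sO_n(a_n;\tau,\delta)=0$.
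\end{itemize}

Let $X(<R)$ and $X(\ge R)$ be the sets of points where the injectivity radius is $<R$ and $\ge R$. Let $c$ run over the unoriented primitive closed geodesics and $A$ over the open sets with smooth boundary, and put
\[
L(X)=\sum_{\ell(c)\le1}\log\frac1{\ell(c)},\qquad
\Ch_v(X)=\inf\Big\{\frac{|\partial A|}{|X|}:\ v\le\frac{|A|}{|X|}\le1-v\Big\}.
\]

\begin{theorem}[Characterization]\label{thm:main}
Let $(X_n)$ be any sequence of surfaces, let $I_n\subset[0,\infty)$ be compact intervals with $\inf_n|I_n|>0$, and put $H_n=1+\max I_n$. The following are equivalent.
\begin{enumerate}
\item[(a)] Properties {\rm(i)}, {\rm(ii)} and {\rm(iii)} hold.
\item[(b)] Properties {\rm(i)} and {\rm(ii)} hold.
\item[(c)] The sequence satisfies
\begin{align*}
&\textbf{\upshape(BSC*)}&&|X_n(<R)|=o(H_n|X_n|)\quad\text{for every }R>0,\\
&\textbf{\upshape(UND*)}&&L(X_n)=o(H_n|X_n|),\\
&\textbf{\upshape(EXP*)}&&\liminf_n\Ch_v(X_n)>0\quad\text{for every }v\in(0,\tfrac12).
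\end{align*}
\end{enumerate}
Property {\rm(i)} alone implies {\rm(BSC*)} and {\rm(UND*)}.
\end{theorem}

In a fixed window, (BSC*) is (BSC). So quantum ergodicity in one window, however short, forces Benjamini--Schramm convergence. The other two hypotheses of \cite{LS17,Hip25} are not necessary. The three hypotheses together imply (c), by Lemmas \ref{lem:geom} and \ref{lem:cheeger}. But Appendix \ref{app} gives quantum mixing sequences of genus $g$ whose systole and spectral gap are as small as $\exp(-o(g^{1/3}))$. Condition (EXP*) is the surface version of asymptotic expansion of graphs \cite{LNSZ21}.

If $H_n\to\infty$, then (BSC*) is automatic. A constant sequence of surfaces then satisfies (c). This gives Zelditch's theorem for multiplication observables, in windows of unit length and uniformly over all $a$ with $\|a\|_\infty\le1$. All regimes between these two are covered as well.

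The sums in (ii) and (iii) can also be evaluated. Let
\[
d\mu=w(\rho)\,d\rho,\qquad w(\rho)=\frac{\rho\tanh\pi\rho}{2\pi},
\]
be the Plancherel measure on $[0,\infty)$, and put
\begin{equation}\label{eq:W}
W(\rho,\rho',s)=\frac{\cosh\pi\rho\,\cosh\pi\rho'\,\cosh\pi s}{2\pi^4}\prod_{\pm,\pm,\pm}\Gamma\Big(\frac14+\frac i2(\pm\rho\pm\rho'\pm s)\Big).
\end{equation}

\begin{theorem}[Transition amplitudes]\label{thm:asym}
In the setting of Theorem \ref{thm:main}, assume only {\rm(BSC*)} and {\rm(UND*)}. Then $N_n\sim|X_n|\mu(I_n)$. For every $\chi\in C_c(\R)$,
\begin{multline}\label{eq:asym}
\frac1{N_n}\sum_{\rho_j,\rho_k\in I_n}\chi(\rho_j-\rho_k-\tau)|a_{jk}|^2\\
=\sum_{l\ge1}\frac{|\hat a_l|^2}{|X_n|\mu(I_n)}\iint_{I_n^2}\chi(\rho-\rho'-\tau)W(\rho,\rho',\rho_l)\,d\mu(\rho)\,d\mu(\rho')+o(1),
\end{multline}
uniformly in $\tau\in\R$ and in $a$ with $\langle a\rangle=0$ and $\|a\|_\infty\le1$. Consequently, for each $\delta\in(0,1]$, uniformly in $\tau$ and $\|a\|_\infty\le1$,
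\begin{equation}\label{eq:upper}
\sD_n(a)+\sO_n(a;\tau,\delta)\le C\sum_{l\ge1}\frac{|\hat a_l|^2}{|X_n|}\min\Big\{1,\frac{\delta}{\min(\lambda_l,1)}\Big\}+o(1),
\end{equation}
where $C$ is absolute.
\end{theorem}

Formula \eqref{eq:asym} is a large-scale form of the Feingold--Peres relation \cite{FP86}, whose high-energy form is in \cite{Zel90}. Under (EXP) the right side of \eqref{eq:upper} is $O(\delta)+o(1)$, and this order is optimal. Indeed, fix the window, and let $a_n$ be bounded, of mean zero, uniformly Lipschitz, and with $\|a_n\|_2^2\ge c|X_n|$. Half of the mass of $a_n$ lies at bounded $\lambda_l$, and $W$ is positive and continuous. So \eqref{eq:asym} gives $\liminf_n\sO_n(a_n;0,\delta)\ge c'\delta$.

For random surfaces we can treat all energies at once.

\begin{corollary}[Probabilistic version]\label{cor:random}
There is an absolute constant $C$ with the following property. For every $\delta\in(0,1]$, with probability tending to $1$ as $g\to\infty$, a Weil--Petersson random surface of genus $g$ satisfies $\sD(a)+\sO(a;\tau,\delta)\le C\delta$ simultaneously for all compact intervals $I\subset[0,\infty)$ with $|I|\ge1$, all $\tau\in\R$, and all $\|a\|_\infty\le1$.
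\end{corollary}

The method also gives an inequality on a single surface. Let $n_R(x)$ be the number of $\gamma\in\Gamma\setminus\{1\}$ with $d(x,\gamma x)\le R$.

\begin{theorem}[Quantitative version]\label{thm:quant}
Let $X$ be a surface, $0<\delta\le1$, $\tau\in\R$, and let $I\subset[0,\infty)$ be a compact interval with $|I|\ge\delta$. If $a\in L^\infty(X)$ has mean zero, then, with $C$ absolute,
\[
\sum_{\substack{\rho_j,\rho_k\in I\\|\rho_j-\rho_k-\tau|<\delta}}|a_{jk}|^2\le C(1+\max I)\,|I|\Big(\frac{\delta\,\|a\|_2^2}{\min(\lambda_1,1)}+\|a\|_\infty^2\int_Xn_{1/\delta}\Big).
\]
\end{theorem}

The corresponding main term in \cite{Hip25} is of order $(\max I)^4\,\delta\,\|a\|_2^2/\min(\lambda_1,1)^3$, and it requires $\delta<\frac29\min I$.

The necessity of (BSC*) comes from the following statement.

\begin{theorem}[Eigenmaps]\label{thm:rigid}
Let $\lambda>0$, and let $\Psi$ be a continuous map from $\HH$ to the unit sphere of a real Hilbert space. Suppose that $-\Delta\langle\Psi,u\rangle=\lambda\langle\Psi,u\rangle$ for every vector $u$. Then $\Psi\circ\gamma\neq\Psi$ for every $\gamma\in\mathrm{PSL}_2(\R)\setminus\{1\}$.
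\end{theorem}

Such maps exist: the spherical function is positive definite and so defines one. Bryant \cite{Bry85,Bry94} studied eigenmaps from spaces of constant curvature into finite-dimensional spheres. We need infinite dimension, and we need to work at a single energy.

\subsection{Further discussions}

Under (BSC*) and (UND*), only $o(N_n)$ eigenvalues lie in $[0,\frac14]$; see Proposition \ref{prop:weyl}. Since $\sum_k|a_{jk}|^2\le\|a\|_\infty^2$, these low-lying modes can be added to all the sums above without changing any limit.

It was suggested in \cite{Hip25} that mixing might be characterized by slow decay of the spectral gap. Appendix \ref{app} shows that no such criterion is possible. It also shows that (ii) cannot be dropped from Theorem \ref{thm:main}(b).

Our estimate at high energy gives no rate of convergence. We do not treat variable curvature or statements without spectral averaging.

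\section{Preliminaries}

\subsection{Hyperbolic plane}

We use the harmonic analysis in \cite{Iwa02}. The spherical function with eigenvalue $\frac14+\rho^2$ is
\[
\varphi_\rho(r)=P_{-1/2+i\rho}(\cosh r)=\frac{\sqrt2}{\pi}\int_0^r\frac{\cos\rho u\,du}{\sqrt{\cosh r-\cosh u}} .
\]
It satisfies $|\varphi_\rho(r)|\le C(1+r)e^{-(1/2-|\operatorname{Im}\rho|)r}$ for $|\operatorname{Im}\rho|\le\frac12$. For $\rho>0$ and $0<r\le T$,
\begin{equation}\label{eq:sph}
|\varphi_\rho(r)|\le\frac{C_T}{\sqrt{\rho r}},\qquad
\varphi_\rho(r)=\sqrt{\frac2{\pi\rho\sinh r}}\cos\Big(\rho r-\frac\pi4\Big)+O_r(\rho^{-3/2})\quad(\rho\to\infty).
\end{equation}

A \emph{test function} is an entire function $h$ such that $\check h(u)=\frac1{2\pi}\int_\R h(\rho)e^{-i\rho u}d\rho$ belongs to $C_c^\infty(\R)$. Throughout, $T$ is such that the transforms of the test functions in use are supported in $[-T,T]$. For an even test function $f$, the kernel $k_f(r)=\int f(\rho)\varphi_\rho(r)\,d\mu(\rho)$ is supported in $r\le T$, and $\|k_f\|_{L^2(\HH)}=\|f\|_{L^2(\mu)}$.

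For a test function $h$ and $t\ge0$ put
\[
h_t(\rho)=h(\rho-t)+h(-\rho-t).
\]
These even functions are bounded on $\R\cup i[0,\frac12]$, uniformly in $t$. By \eqref{eq:sph},
\begin{equation}\label{eq:kbound}
|k_{h_t}(r)|\le C_h\sqrt{(1+t)/r},\qquad\|k_{h_t}\|_{L^2(\HH)}\le C_h\sqrt{1+t}.
\end{equation}
Write $k_{h_t}(r)=\int_\R h(u)\varphi_{t+u}(r)w(t+u)\,du$. Then \eqref{eq:sph} and dominated convergence give, as $t\to\infty$,
\begin{equation}\label{eq:kasym}
t^{-1/2}k_{h_t}(r)=b_+(r)e^{itr}+b_-(r)e^{-itr}+o(1)\quad\text{in }L^2(\HH),
\end{equation}
where $b_\pm(r)=e^{\mp i\pi/4}(2\pi\sinh r)^{-1/2}\check h(\mp r)$.

\subsection{Hyperbolic surfaces}

For an even test function $f$, the pre-trace formula and the Selberg trace formula read
\begin{align}
\sum_jf(\rho_j)\psi_j(x)\overline{\psi_j(y)}&=\sum_{\gamma\in\Gamma}k_f(d(\gamma x,y)),\label{eq:pre}\\
\sum_jf(\rho_j)&=|X|\int f\,d\mu+\sum_c\sum_{m\ge1}\frac{\ell(c)\check f(m\ell(c))}{\sinh(m\ell(c)/2)}.\label{eq:trace}
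\end{align}

\begin{lemma}\label{lem:geom}
Let $0<\eps\le\frac14$ and $R\ge1$. On every surface:
\begin{enumerate}
\item[(1)] $|X(<\eps)|\le\eps|X|$.
\item[(2)] $n_R\le C_{R,\eps}$ on $X(\ge\eps)$, and $n_R=0$ on $X(\ge R)$.
\item[(3)] At most $C_R|X(<R+1)|$ primitive closed geodesics have length at most $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma$ has translation length $\ell$ and $x$ is at distance $r$ from its axis, then
\begin{equation}\label{eq:disp}
\sinh\tfrac12d(x,\gamma x)=\sinh(\ell/2)\cosh r.
\end{equation}
By \cite[Thm.~4.1.6]{Bus92}, the points with $\Inj\le\operatorname{arcsinh}1$ lie in at most $3g-3$ disjoint collars, and there the injectivity radius is realized by the core. The part of one collar in $X(<\eps)$ has area at most $2\ell\sinh\eps/\sinh(\ell/2)\le4\sinh\eps$. Since $|X|=4\pi(g-1)$, this gives (1). The bound in (2) follows by packing disjoint balls of radius $\eps$, and the vanishing is clear.

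For (3), let $n'(x)$ count the primitive $\gamma$ with $d(x,\gamma x)\le R+1$. Suppose $\sinh\Inj(x)<e^{-R-1}$. By \eqref{eq:disp}, the ball of radius $R+1$ about $x$ then lies in one collar, so $n'(x)\le2$. At all other points $n'(x)\le C_R$ by (2). Thus $\int_Xn'\le C_R|X(<R+1)|$. On unfolding this integral, each primitive conjugacy class of length $\ell\le R$ contributes the area of $\{x\in\langle\gamma\rangle\backslash\HH:d(x,\gamma x)\le R+1\}$. This area is
\[
\frac{2\ell}{\sinh(\ell/2)}\Big(\sinh^2\frac{R+1}2-\sinh^2\frac\ell2\Big)^{1/2}\ge c_R>0.\qedhere
\]
\end{proof}

We record two facts about the setting of Theorem \ref{thm:main}. Since $\inf|I_n|>0$, we have $\mu(I_n)\asymp H_n|I_n|$. Since $|X_n(<R)|\le|X_n|$, (BSC*) implies
\begin{equation}\label{eq:bsc}
H_n^{1/2}|X_n(<R)|=o(H_n|X_n|).
\end{equation}

\subsection{Sharp cutoffs}

\begin{lemma}\label{lem:sharp}
Let $m_n,m_n^*$ be positive measures on $\R$ or $\R^2$. Suppose that their one-dimensional marginals give mass at most $C(1+|u|)$ to $[u,u+1]$, and that those of $m_n^*$ have densities at most $C(1+|u|)$. Suppose that $\int G\,d(m_n-m_n^*)\to0$ whenever $G$ is a test function, or in $\R^2$ a tensor product of two. Then $\int_{Q_n}F_n\,d(m_n-m_n^*)\to0$ for all intervals or rectangles $Q_n$ in a fixed bounded set and all uniformly bounded equicontinuous $F_n$.
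\end{lemma}

\begin{proof}
Along subsequences, we may assume that $m_n\to m$ and $m_n^*\to m^*$ vaguely, that the corners of $Q_n$ converge, and that $F_n$ converges locally uniformly. The growth bound gives convergence against Schwartz functions. The functions $G$ span a dense subspace of the Schwartz space, so $m=m^*$. This measure has absolutely continuous marginals, so it gives no mass to the boundary of the limiting rectangle.
\end{proof}

\section{Proof ideas}

The sum $\sum_{j,k}f(\rho_j)g(\rho_k)|a_{jk}|^2$ is a quadratic form in $a$, and its kernel is the pointwise product of two kernels \eqref{eq:pre}. Pairing each group element with itself gives a convolution operator. We diagonalize it exactly, and this produces $W$. Expanding a Hilbert--Schmidt norm into such a form is also a step in \cite{Hip25}, and Qiu \cite{Qiu26} diagonalizes the analogous term for holomorphic forms. The remaining pairs are rare when $H_n$ is bounded, and they oscillate when $H_n\to\infty$.

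The three conditions correspond to three obstructions. A component of $a$ with a small eigenvalue $\lambda$ couples energies at distance about $\lambda$, so a bottleneck violates (i) or (ii). A collar around a geodesic of length $\ell$ carries about $\frac2\pi|I|\log(1/\ell)$ states in the window, on bounded area, so very long collars violate (i). Finally, (i) forces $\sum|\psi_j|^2$ to be almost constant over some very short window. If short loops were common, a limit of these eigenfunctions would contradict Theorem \ref{thm:rigid}.

\section{Spectral data}

We first study $W$. The formula of Bros, Epstein, Gaudin, Moschella and Pasquier \cite[Eqs.~(1)--(2), $d=2$]{BEGMP10} states that, for real parameters,
\begin{equation}\label{eq:triple}
2\pi\int_0^\infty\varphi_\rho(r)\varphi_{\rho'}(r)\varphi_s(r)\sinh r\,dr=W(\rho,\rho',s).
\end{equation}
Both sides are holomorphic in $|\operatorname{Im}s|<\frac12$, so the identity holds in that strip.

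\begin{proposition}\label{prop:W}
Let $s\in[0,\infty)\cup i(0,\frac12)$, $\lambda=\frac14+s^2$ and $\rho\ge0$. Then $p_s(\rho,\rho')=W(\rho,\rho',s)w(\rho')$ is a probability density in $\rho'\in[0,\infty)$, and
\[
p_s(\rho,\rho')\le C\quad(\lambda\ge\tfrac14),\qquad
p_s(\rho,\rho')\le\frac{C\lambda}{\lambda^2+(\rho-\rho')^2}\quad(\lambda<\tfrac14).
\]
In particular $p_s\le C/\min(\lambda,1)$.
\end{proposition}

\begin{proof}
By \eqref{eq:W}, $W$ is positive and decays exponentially in $\rho'$. By \eqref{eq:triple}, it is the spherical transform of $\varphi_\rho\varphi_s\in L^2(\HH)$. Inversion at $r=0$ gives total mass $1$.

Let $s$ be real. Put $u_0=\rho+\rho'+s$, $u_1=u_0-2s$, $u_2=u_0-2\rho$ and $u_3=u_0-2\rho'$. By Stirling's formula, $|\Gamma(\frac14+\frac{iu}2)|^2\le C(1+|u|)^{-1/2}e^{-\pi|u|/2}$. Since $\sum_i|u_i|\ge2u_0$, the exponential factors absorb the hyperbolic cosines, and $W\le C\prod_i(1+|u_i|)^{-1/2}$. As $u_0\ge\rho'$ and $u_1+u_2=2\rho'$, we get $W\le C/(1+\rho')$.

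Now let $s=i(\frac12-\sigma)$, so that $\lambda=\sigma(1-\sigma)\asymp\sigma$. Then
\[
W=\frac{\sin\pi\sigma\cosh\pi\rho\cosh\pi\rho'}{2\pi^4}A(\rho-\rho')A(\rho+\rho'),
\]
where
\[
A(u)=\Big|\Gamma\Big(\frac{\sigma+iu}2\Big)\Gamma\Big(\frac{1-\sigma+iu}2\Big)\Big|^2\le C\,\frac{1+|u|}{\sigma^2+u^2}\,e^{-\pi|u|}.
\]
Since $w(\rho')\le C(\rho+\rho')^2/(1+\rho+\rho')$, the product $A(\rho+\rho')\cosh\pi\rho\cosh\pi\rho'\,w(\rho')$ is bounded. The second estimate follows.
\end{proof}

For $l\ge1$, let $\nu_l$ be the measure $W(\rho,\rho',\rho_l)\,d\mu(\rho)\,d\mu(\rho')$ on $[0,\infty)^2$. Let $\nu_0$ be the image of $\mu$ on the diagonal. Both marginals of every $\nu_l$ equal $\mu$.

Next we count eigenvalues without a lower bound on the systole. The logarithmic term below is familiar from degenerating surfaces of fixed genus \cite{JZ93}. For the difference between Benjamini--Schramm convergence and convergence of spectral measures, see \cite{Dei18,GK24}.

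\begin{proposition}[Weyl law]\label{prop:weyl}
On every surface and for all $t\ge0$,
\begin{equation}\label{eq:apriori}
\#\{j:\rho_j\in[t,t+1]\}\le C\big((1+t)|X|+L(X)\big).
\end{equation}
Assume {\rm(BSC*)}, and put $V_n=H_n|X_n|+L(X_n)$. Then $\#\{j:\lambda_j\le\frac14\}=o(V_n)$. For fixed $\eps\in(0,\frac14]$, uniformly over intervals $J\subset[0,H_n]$ with $|J|\le1$,
\begin{align}
\#\{j:\rho_j\in J\}&=|X_n|\mu(J)+\tfrac2\pi L(X_n)|J|+o(V_n),\label{eq:weyl}\\
\sum_{\rho_j\in J}\int_{X_n(\ge\eps)}|\psi_j|^2&=|X_n(\ge\eps)|\,\mu(J)+o(V_n).\label{eq:local}
\end{align}
\end{proposition}

\begin{proof}
Let $f=h_t$ and $T\ge1$. Then $|\check f(u)-\check f(0)|\le C_h\min\{1,(1+t)|u|\}$. Also $\ell/\sinh(m\ell/2)=2/m+O(m\ell^2)$ for $m\ell\le T$. Hence, for $\ell\le T$,
\[
\sum_{m\ge1}\frac{\ell\check f(m\ell)}{\sinh(m\ell/2)}=2\check f(0)\log^+\frac1\ell+O_h(\log(2+t)).
\]
As $\check f(0)=\frac1\pi\int_0^\infty f$, formula \eqref{eq:trace} and Lemma \ref{lem:geom}(3) give
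\begin{equation}\label{eq:smooth}
\sum_jh_t(\rho_j)=\int_0^\infty h_t\cdot\Big(|X|w+\frac2\pi L(X)\Big)d\rho+O_h\big(\log(2+t)\,|X(<T+1)|\big).
\end{equation}
Similarly, \eqref{eq:pre}, \eqref{eq:kbound} and Lemma \ref{lem:geom}(2) give
\begin{equation}\label{eq:smoothlocal}
\sum_jh_t(\rho_j)\int_{X(\ge\eps)}|\psi_j|^2=|X(\ge\eps)|\int h_t\,d\mu+O_{h,\eps}\big(\sqrt{1+t}\,|X(<T)|\big).
\end{equation}

Take an even smooth $\phi\ge0$ supported in $[-\frac12,\frac12]$ with integral $1$. The function $f(\rho)=\big(\int\phi(u)e^{iT\rho u}du\big)^2$ is nonnegative on $\R$ and at least $1$ on $i\R$. Apply \eqref{eq:smooth} with $h=f/2$ and $t=0$:
\[
\#\{j:\lambda_j\le\tfrac14\}\le\frac CT\big(|X|+L(X)\big)+C_T|X(<T+1)|.
\]
This is always $O(|X|+L(X))$. Under (BSC*) it is $o(V_n)$, since $T$ is arbitrary. Now \eqref{eq:apriori} follows from \eqref{eq:smooth}, with $h\ge0$ on $\R$ and $h\ge1$ on $[0,1]$.

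For \eqref{eq:weyl}, take any sequence $J_n$, with left endpoints $t_n$. Consider the measures
\[
\sum_{\rho_j>0}(\delta_{\rho_j}+\delta_{-\rho_j})\qquad\text{and}\qquad\Big(|X_n|w+\frac2\pi L(X_n)\Big)d\rho
\]
on $\R$. Translate them by $-t_n$ and divide by $V_n$. By \eqref{eq:apriori}, \eqref{eq:smooth}, \eqref{eq:bsc} and the bound on small eigenvalues, Lemma \ref{lem:sharp} applies and gives \eqref{eq:weyl}. The same argument with \eqref{eq:smoothlocal} gives \eqref{eq:local}.
\end{proof}

\section{Geometric data}

Let $D$ be a fundamental domain of $X$, and view $a$ as a function on $\HH$.

\begin{proposition}\label{prop:identity}
For even test functions $f,g$ and $a\in L^\infty(X)$,
\begin{equation}\label{eq:identity}
\sum_{j,k}f(\rho_j)g(\rho_k)|a_{jk}|^2=\sum_{l\ge0}|\hat a_l|^2\iint f(\rho)g(\rho')\,d\nu_l+\cE,
\end{equation}
where
\[
\cE=\int_D\sum_{\gamma\ne1}\int_\HH a(x)\overline{a(y)}\,k_f(d(x,y))\,k_g(d(\gamma x,y))\,dy\,dx .
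\]
Moreover,
\begin{equation}\label{eq:trivial}
|\cE|\le\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)}\|a\|_\infty\int_X|a|\,n_{2T}.
\end{equation}
\end{proposition}

\begin{proof}
Write $|a_{jk}|^2$ as an integral over $X\times X$, apply \eqref{eq:pre} to both sums, and unfold the kernel of $f$. We obtain the expression defining $\cE$ with the term $\gamma=1$ included. That term is the quadratic form of convolution with $k_fk_g$. This convolution acts on the eigenspace of $\lambda_l$ by the scalar $2\pi\int_0^\infty k_fk_g\varphi_{\rho_l}\sinh r\,dr$. The scalar equals $\iint f(\rho)g(\rho')\,d\nu_l$, by \eqref{eq:triple} and Fubini's theorem if $l\ge1$, and by Plancherel's theorem if $l=0$. Finally, only those $\gamma$ with $d(x,\gamma x)\le2T$ contribute to $\cE$, and Cauchy--Schwarz in $y$ gives \eqref{eq:trivial}.
\end{proof}

At height $H$, the bound \eqref{eq:trivial} has the same size $H|X|$ as the main term. The next proposition gains on it without using any regularity of $a$.

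\begin{proposition}\label{prop:osc}
Fix test functions $h,h'$ and $\eps\in(0,\frac14]$, and take $f=h_t$, $g=h'_{t'}$. Then $\cE=o(H|X|)$ as $H\to\infty$, uniformly in the surface $X$, in $t,t'\in[0,H]$, and in $a$ with $|a|\le\mathbf 1_{X(\ge\eps)}$.
\end{proposition}

\begin{proof}
Let $\mathcal B_o\subset\HH$ be the ball of radius $\eps/2$ about $o$. The integrand of the outer integral in $\cE$ is $\Gamma$-invariant. Averaging it over balls gives
\[
\cE=\frac1{|\mathcal B_o|}\int_D\sum_{\gamma\ne1}\cE(o,\gamma)\,do,\quad
\cE(o,\gamma)=\int_{\mathcal B_o}\int_\HH a(x)\overline{a(y)}k_f(d(x,y))k_g(d(\gamma x,y))\,dy\,dx.
\]
If $\cE(o,\gamma)\ne0$, then $o\in X(\ge\eps/2)$ and $\eps\le d(o,\gamma o)\le2T+\eps$. For each $o$ there are boundedly many such $\gamma$, by Lemma \ref{lem:geom}(2). So it suffices to show that $\cE(o,\gamma)=o(H)$ uniformly.

Move $o$ to a fixed origin. By compactness, it is enough to consider sequences with
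\[
H_n\to\infty,\qquad\gamma_n\to\gamma,\qquad\gamma o\ne o,\qquad t_n/H_n\to\kappa,\qquad t_n'/H_n\to\kappa'.
\]
If $\kappa\kappa'=0$, then Cauchy--Schwarz and \eqref{eq:kbound} suffice. Otherwise insert \eqref{eq:kasym}. In the resulting amplitudes we may replace $\gamma_n$ by $\gamma$, because translation is continuous in $L^2(\HH)$. Up to $o(1)$, the quantity $\cE(o,\gamma_n)/H_n$ becomes a sum of four integrals
\begin{equation}\label{eq:oscint}
\iint u_n(x)v_n(y)\,b(x,y)\,e^{iH_n\phi_n(x,y)}\,dx\,dy.
\end{equation}
Here $|u_n|,|v_n|\le1$, the amplitude $b\in L^1(\HH^2)$ is fixed, and
\[
\phi_n(x,y)=\pm\frac{t_n}{H_n}d(x,y)\pm\frac{t_n'}{H_n}d(\gamma_nx,y).
\]
The open set $\Omega=\{y\ne x,\ y\ne\gamma x\}$ is connected and has full measure. On its compact subsets, $\phi_n$ converges smoothly to the real-analytic function $\phi=\pm\kappa\,d(x,y)\pm\kappa'd(\gamma x,y)$.

By approximation in $L^1$, we may assume that $b=\mathbf 1_{U\times V}$, where $U,V$ are coordinate squares with $\overline U\times\overline V\subset\Omega$. Two applications of Cauchy--Schwarz bound the fourth power of the modulus of \eqref{eq:oscint} by a constant times
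\begin{equation}\label{eq:box}
\int_{U^2\times V^2}e^{iH_n\Phi_n},\qquad\Phi_n=\phi_n(x,y)-\phi_n(x',y)-\phi_n(x,y')+\phi_n(x',y').
\end{equation}

The limit $\Phi$ of $\Phi_n$ is not constant. Otherwise the mixed Hessian $\partial_x\partial_y\phi$ would vanish on $U\times V$, and hence on $\Omega$. But near $(o,o)$ the function $d(\gamma x,y)$ is smooth, while the mixed Hessian of $d(x,y)$ has the unbounded norm $1/\sinh d(x,y)$. Thus the critical set of the analytic function $\Phi$ has measure zero. Cut off a small neighbourhood of this set and of the boundary, and integrate by parts once on the rest. This shows that \eqref{eq:box} tends to zero.
\end{proof}

\section{Bottlenecks}

The next lemma relates (EXP*) to the low-frequency part of bounded functions. It adapts the standard proofs of the inequalities of Cheeger and Buser; compare \cite{Led94}.

\begin{lemma}\label{lem:cheeger}
Let $\eta>0$ and $v\in(0,\frac12)$. If $\|a\|_\infty\le1$ and $A\subset X$ has smooth boundary, then
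\[
\frac1{|X|}\sum_{0<\lambda_l\le\eta}|\hat a_l|^2\le C\Big(v+\frac{\sqrt\eta}{\Ch_v(X)}\Big),\qquad
\sum_{\lambda_l\ge\eta}|\langle\mathbf 1_A,\psi_l\rangle|^2\le C_\eta|\partial A|.
\]
\end{lemma}

\begin{proof}
We may assume that $a$ is real. Let $u=e^{\Delta/\eta}a$. Then $|u|\le1$ and $\int|\nabla u|\le\sqrt\eta\,|X|$. The variance of $u$ for normalized area is at least $e^{-2}$ times the left side of the first inequality. Put $p_t=|\{u>t\}|/|X|$. For almost every $t$,
\[
p_t(1-p_t)\le v+\frac{|\partial\{u>t\}|}{\Ch_v(X)|X|}.
\]
By the coarea formula,
\[
\operatorname{Var}u\le\frac1{|X|^2}\iint|u(x)-u(y)|\,dx\,dy=2\int_{-1}^1p_t(1-p_t)\,dt\le4v+\frac{2\sqrt\eta}{\Ch_v(X)}.
\]

For the second inequality, let $G_1$ be the time-one geodesic flow, and give $T^1X$ total measure $|X|$. For smooth $u:X\to[0,1]$, invariance of the Liouville measure gives
\[
\sum_l(1-\varphi_{\rho_l}(1))|\hat u_l|^2=\frac12\int_{T^1X}|u\circ G_1-u|^2\le\frac12\int_X|\nabla u|.
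\]
Let $u\to\mathbf 1_A$ with $\int|\nabla u|\to|\partial A|$. To conclude, note that $\varphi_\rho(1)$ is continuous in $\lambda=\frac14+\rho^2$, is less than $1$ for $\lambda>0$, and tends to $0$ at infinity.
\end{proof}

\section{Eigenmaps}

In this section we prove Theorem \ref{thm:rigid} and deduce that quantum ergodicity forces (BSC*).

The idea is to continue $\Psi$ to two complex variables. The derivative of the continuation must blow up at the boundary at a definite rate. However, its values near distinct boundary points are almost orthogonal, and an isometry preserving $\Psi$ would identify such values.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We work in the disc $\DD$, where $\Delta=(1-|z|^2)^2\partial_z\partial_{\bar z}$. Complexify the Hilbert space. Write $u\cdot v$ for the bilinear product and $\langle u,v\rangle=u\cdot\bar v$ for the Hermitian one.

\emph{Step 1: continuation.} Write $\lambda=s(1-s)$, so that $0<\operatorname{Re}s<1$. The point-pair invariant $\cosh^{-4}(d/2)$ is integrable. Its Selberg transform, computed in the upper half-plane, is
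\[
c_\lambda=\int_0^\infty\!\!\int_\R\frac{16\,y^s\,dx\,dy}{(x^2+(1+y)^2)^2}=4\pi\,\Gamma(1+s)\Gamma(2-s)>0.
\]
Define the polarized Berezin transform
\[
\Theta(z,y)=\frac1{c_\lambda}\int_\DD\Big(\frac{(1-z\bar y)(1-|x|^2)}{(1-z\bar x)(1-x\bar y)}\Big)^2\Psi(x)\,d\mathrm{vol}(x).
\]
It is holomorphic in $z$ and antiholomorphic in $y$, and $\overline{\Theta(z,y)}=\Theta(y,z)$. For $y=z$ the kernel is $\cosh^{-4}(d(z,x)/2)$, so $\Theta(z,z)=\Psi(z)$. In particular $\Psi$ is real-analytic. The kernel is invariant when an automorphism of $\DD$ is applied to $x,y,z$ simultaneously.

Put $U=\partial_z\Theta$. With $dA$ the Euclidean area,
\[
\Theta(z,0)=\frac4{c_\lambda}\int_\DD\frac{\Psi(x)}{(1-z\bar x)^2}\,dA(x).
\]
The standard estimates of $\int|1-z\bar x|^{-k}dA(x)$ for $k=2,3$ give
\begin{equation}\label{eq:bloch}
\|\Theta(z,y)\|\le C_\lambda(1+d(z,y)),\qquad\|U(z,0)\|\le\frac{C_\lambda}{1-|z|}.
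\end{equation}
Here the first bound is obtained for $y=0$ and then extended by invariance.

A function that is holomorphic in $z$ and antiholomorphic in $y$ is determined by its values on the diagonal. Therefore
\begin{equation}\label{eq:wave}
\Theta\cdot\Theta=1,\qquad\partial_{\bar y}U=-\lambda(1-z\bar y)^{-2}\Theta .
\end{equation}
Apply $\partial_z\partial_{\bar y}$ to the first identity, and use the second together with $\partial_{\bar y}\Theta(z,y)=\overline{U(y,z)}$. This gives
\begin{equation}\label{eq:orth}
\langle U(z,y),U(y,z)\rangle=\lambda(1-z\bar y)^{-2}.
\end{equation}

\emph{Step 2: a lower bound.} We use a recursion of the type in \cite{Bry85}. Consider the Maass operators
\[
K^+_m=(1-|z|^2)\partial_z-m\bar z,\qquad K^-_m=(1-|z|^2)\partial_{\bar z}+mz.
\]
They satisfy $K_1^-K_0^+=\Delta$ and $K^-_{m+1}K^+_m=K^+_{m-1}K^-_m-2m$. Put $\Psi_0=\Psi$, $\Psi_{m+1}=K_m^+\Psi_m$ and $q_m=\lambda+m(m+1)$. By induction, $K^-_{m+1}\Psi_{m+1}=-q_m\Psi_m$. The product rule then gives
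\begin{align*}
K_0^+\|\Psi_m\|^2&=\langle\Psi_{m+1},\Psi_m\rangle-q_{m-1}\langle\Psi_m,\Psi_{m-1}\rangle&&(m\ge1),\\
K_1^-\langle\Psi_{m+1},\Psi_m\rangle&=\|\Psi_{m+1}\|^2-q_m\|\Psi_m\|^2&&(m\ge0).
\end{align*}
Since $\Psi$ is real and of norm $1$, we have $\langle\Psi_1,\Psi_0\rangle=0$. Using the two identities alternately, we find that $\langle\Psi_{m+1},\Psi_m\rangle=0$ and $\|\Psi_m\|^2=q_0\cdots q_{m-1}$ for all $m$.

Now $\Psi_m(0)=\partial_z^m\Psi(0)$, so $\Theta(z,0)=\sum_m\Psi_m(0)z^m/m!$. Also $\|\Psi_m(0)\|^2\ge\lambda\,(m-1)!\,m!$ for $m\ge1$. By Parseval's identity,
\begin{equation}\label{eq:lower}
\frac1{2\pi}\int_0^{2\pi}\|U(re^{i\theta},0)\|^2d\theta\ge\lambda\sum_{m\ge1}mr^{2m-2}=\frac\lambda{(1-r^2)^2}.
\end{equation}

\emph{Step 3: an upper bound.} Suppose that $\Psi\circ\gamma=\Psi$ with $\gamma\ne1$. Then $\Theta(\gamma z,\gamma y)=\Theta(z,y)$, and hence $\gamma'(z)U(\gamma z,z)=U(z,\gamma^{-1}z)$. Let $b\in\partial\DD$ be a point not fixed by $\gamma$, and let $z=rb$ with $r\to1$. Taking $y=\gamma z$ in \eqref{eq:orth} gives
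\begin{equation}\label{eq:pair}
\langle U(z,\gamma z),U(z,\gamma^{-1}z)\rangle=\frac{\lambda\,\overline{\gamma'(z)}}{(1-z\overline{\gamma z})^2}=O(1).
\end{equation}
For $y$ on the segments from $0$ to $\gamma^{\pm1}z$, the quantity $|1-z\bar y|$ is bounded below, because $\gamma^{\pm1}b\ne b$. Integrate the second identity of \eqref{eq:wave} along these segments. By \eqref{eq:bloch}, and because $d(0,y)$ is integrable along a radius for Euclidean length,
\[
\|U(z,\gamma^{\pm1}z)-U(z,0)\|=O(1+d(0,z)).
\]
Inserting this in \eqref{eq:pair} gives $\|U(z,0)\|=O(1+d(0,z))$.

So $(1-r)\|U(rb,0)\|\to0$ for all but at most two $b$. By \eqref{eq:bloch} and dominated convergence, the left side of \eqref{eq:lower} is $o((1-r)^{-2})$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:bsc}
In the setting of Theorem \ref{thm:main}, Property {\rm(i)} implies {\rm(BSC*)}.
\end{proposition}

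\begin{proof}
If (BSC*) fails, then along a subsequence $H_n$ is bounded and $|X_n(<R)|\ge c|X_n|$, for some $R,c>0$. Property (i), applied to nearly extremal observables, gives
\[
\eps_n^2:=\sup_{\|a\|_\infty\le1}\sD_n(a)\to0.
\]
Choose integers $K_n\to\infty$ with $K_n\eps_n\to0$, and divide $I_n$ into $K_n$ equal intervals. One of them, $J_n$, contains $N_n'\ge N_n/K_n$ of the $\rho_j$. Along a further subsequence, the corresponding eigenvalues converge uniformly to some $\lambda\ge\frac14$.

The function $\sum_{\rho_j\in J_n}|\psi_j|^2$ does not depend on the basis. Take a real orthonormal eigenbasis of the same space, multiply it by $(|X_n|/N_n')^{1/2}$, and use it as the components of a map $\Psi^{(n)}:X_n\to\R^{N_n'}$. With $a$ the sign of $\|\Psi^{(n)}\|^2-1$,
\[
\frac1{|X_n|}\int_{X_n}\big|\|\Psi^{(n)}\|^2-1\big|=\frac1{N_n'}\sum_{\rho_j\in J_n}(a_{jj}-\langle a\rangle)\le K_n\eps_n\to0.
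\]

Lift $\Psi^{(n)}$ to $\HH$, and let $R_n\to\infty$ slowly. By Fubini's theorem and Markov's inequality, there are $x_n\in X_n(<R)$ such that the integral of $|\|\Psi^{(n)}\|^2-1|$ over the ball of radius $R_n$ about a lift of $x_n$ tends to zero. Conjugate $\Gamma_n$ so that this lift is a fixed point $o$. Some nontrivial element of $\Gamma_n$ moves $o$ by at most $2R$. A suitable power $\gamma_n$ of it satisfies $1\le d(o,\gamma_no)\le2R+1$. We may assume that $\gamma_n\to\gamma\ne1$.

Apply interior elliptic estimates to each component of $\Psi^{(n)}$ and sum the squares. This bounds all derivatives of $\Psi^{(n)}$ locally, uniformly in $n$. So a subsequence of the kernels $\Psi^{(n)}(x)\cdot\Psi^{(n)}(y)$ converges smoothly on compact sets to a positive semidefinite kernel $F$ with
\[
F(x,x)=1,\qquad-\Delta_xF=\lambda F,\qquad F(\gamma x,y)=F(x,y).
\]
In the reproducing kernel Hilbert space of $F$, the map $\Psi(x)=F(x,\cdot)$ is continuous, has norm $1$, and is $\gamma$-invariant. Each function $\langle\Psi,u\rangle$ is a uniform limit of combinations of the functions $F(\cdot,y)$, so it solves the eigenvalue equation. This contradicts Theorem \ref{thm:rigid}.
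\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
By (UND*), $V_n\sim H_n|X_n|$. Divide $I_n$ into $O(|I_n|)$ intervals of length at most $1$. Summing \eqref{eq:weyl} over them gives $N_n\sim|X_n|\mu(I_n)\asymp H_n|I_n||X_n|$.

For $\|a\|_\infty\le1$, not necessarily of mean zero, define measures on $[0,\infty)^2$ by
\[
M_a=\sum_{\rho_j,\rho_k>0}|a_{jk}|^2\delta_{(\rho_j,\rho_k)},\qquad M_a^*=\sum_{l\ge0}|\hat a_l|^2\nu_l.
\]
By Bessel's inequality, the marginals of $M_a$ are at most $\sum_{\rho_j>0}\|a\psi_j\|_2^2\,\delta_{\rho_j}$. Those of $M_a^*$ equal $\|a\|_2^2\,\mu$. Let $F=\chi(\rho-\rho'-\tau)$, and let $Q=J\times J'\subset[0,H_n]^2$ have sides at most $1$. We claim that, uniformly in $a$, $\tau$ and $Q$,
\begin{equation}\label{eq:claim}
\int_QF\,d(M_a-M_a^*)=o(H_n|X_n|).
\end{equation}
It suffices to prove this along arbitrary sequences $a_n,\tau_n,Q_n$. We may assume that $H_n$ is bounded or tends to infinity.

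First suppose that $a$ is supported in $X_n(\ge\eps)$ for a fixed $\eps$. Let $(t,t')$ be the lower left corner of $Q$, and apply \eqref{eq:identity} with $f=h_t$ and $g=h'_{t'}$. The terms with $\lambda_j\le\frac14$ or $\lambda_k\le\frac14$ contribute $O(\#\{j:\lambda_j\le\frac14\})=o(H_n|X_n|)$. The term $\cE$ is also $o(H_n|X_n|)$. If $H_n$ is bounded, this follows from \eqref{eq:trivial}, Lemma \ref{lem:geom}(2) and (BSC*). If $H_n\to\infty$, it is Proposition \ref{prop:osc}. Extend $M_a$ and $M_a^*$ to $\R^2$ by reflection in the axes, translate them by $-(t,t')$, and divide by $H_n|X_n|$. In view of \eqref{eq:apriori}, Lemma \ref{lem:sharp} applies and gives \eqref{eq:claim}.

In general write $a=a'+a''$, where $a''=a\mathbf 1_{X_n(<\eps)}$. Subtracting \eqref{eq:local} from \eqref{eq:weyl} and using Lemma \ref{lem:geom}(1),
\[
M_{a''}(Q)\le\sum_{\rho_j\in J}\int_{X_n(<\eps)}|\psi_j|^2\le(\eps+o(1))H_n|X_n|.
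\]
Also $M^*_{a''}(Q)\le\eps H_n|X_n|$, while $M_{a'}(Q)$ and $M_{a'}^*(Q)$ are $O(H_n|X_n|)$. Both measures are nonnegative quadratic forms in $a$. By Cauchy--Schwarz, replacing $a$ by $a'$ changes the left side of \eqref{eq:claim} by at most $(C_\chi\sqrt\eps+o(1))H_n|X_n|$. Letting $\eps\to0$ proves the claim.

Our division of $I_n$ divides $I_n^2$ into rectangles, and only $O_\chi(|I_n|)$ of them meet the support of $F$. Sum \eqref{eq:claim} over these. The terms with $\rho_j=0$ or $\rho_k=0$ are negligible as before, and $\hat a_0=0$ when $\langle a\rangle=0$. This proves \eqref{eq:asym}.

For \eqref{eq:upper}, apply \eqref{eq:asym} to $(a-\langle a\rangle)/2$, with $\mathbf 1_{[-\delta,\delta]}\le\chi\le\mathbf 1_{[-2\delta,2\delta]}$. Use the given $\tau$ to bound $\sO_n$, and $\tau=0$ to bound $\sD_n$. By Proposition \ref{prop:W}, the double integral is at most $\mu(I_n)\min\{1,C\delta/\min(\lambda_l,1)\}$.
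\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{(c) implies (a).} We may assume that $\|a_n\|_\infty\le1$. By \eqref{eq:upper} and Lemma \ref{lem:cheeger}, for all $\eta\in(0,1)$ and $v\in(0,\frac12)$,
\[
\limsup_n\,\sup_\tau\big(\sD_n(a_n)+\sO_n(a_n;\tau,\delta)\big)\le C\Big(v+\frac{\sqrt\eta}{\liminf_n\Ch_v(X_n)}+\frac\delta\eta\Big).
\]
Let $\delta\to0$, then $\eta\to0$, and then $v\to0$. This gives (a), and (a) trivially implies (b).

\emph{Property (i) implies (BSC*) and (UND*).} The first is Proposition \ref{prop:bsc}, so Proposition \ref{prop:weyl} is available. Let $a_n=\mathbf 1_{X_n(\ge1/4)}$. Its mean $\theta_n$ is at least $\frac34$, by Lemma \ref{lem:geom}(1). Property (i), Cauchy--Schwarz and \eqref{eq:weyl} give
\[
\sum_{\rho_j\in I_n}(a_n)_{jj}=(\theta_n+o(1))N_n=\theta_n|X_n|\mu(I_n)+\tfrac2\pi\theta_nL(X_n)|I_n|+o(V_n|I_n|).
\]
By \eqref{eq:local}, the same sum equals $\theta_n|X_n|\mu(I_n)+o(V_n|I_n|)$. Hence $L(X_n)=o(V_n)$, which is (UND*).

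\emph{(b) implies (EXP*).} We now know that Theorem \ref{thm:asym} applies. Suppose that, along a subsequence, there are sets $A_n$ with $v\le|A_n|/|X_n|\le1-v$ and $|\partial A_n|=o(|X_n|)$. Put $a_n=\mathbf 1_{A_n}-\langle\mathbf 1_{A_n}\rangle$. By Lemma \ref{lem:cheeger}, for every $\eta>0$,
\[
\frac1{|X_n|}\sum_{0<\lambda_l<\eta}|(\hat a_n)_l|^2\ge v(1-v)-o(1).
\]
Fix $\delta<\frac13\inf|I_n|$, and take $\mathbf 1_{[-\delta/2,\delta/2]}\le\chi\le\mathbf 1_{(-\delta,\delta)}$. Let $I_n'$ be the middle third of $I_n$. Since $w$ is increasing and $w(3\rho)\le9w(\rho)$, we have $\mu(I_n')\ge\mu(I_n)/27$. For $0<\lambda_l<\eta<\frac14$, Proposition \ref{prop:W} gives
\[
\iint_{I_n^2}\chi(\rho-\rho')\,d\nu_l\ge(1-C\eta/\delta)\,\mu(I_n').
\]
Apply \eqref{eq:asym} with $\tau=0$, and let $\eta\to0$. Along the subsequence we obtain
\[
\liminf_n\big(\sD_n(a_n)+\sO_n(a_n;0,\delta)\big)\ge v(1-v)/27
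\]
for every small $\delta$. This contradicts (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random}]
By \cite{Mir13,Mon22}, there are sets $\mathcal A_g$ of surfaces, with probability tending to $1$, on which
\[
\lambda_1\ge c,\qquad\Inj_X\ge g^{-1/24},\qquad|X(<\tfrac16\log g)|\le Cg^{-1/4}|X|,
\]
with $c,C>0$ absolute. There $L(X)\le C|X(<2)|\log g=o(|X|)$, by Lemma \ref{lem:geom}(3). So every sequence $X_g\in\mathcal A_g$, with every choice of windows of length at least $1$, satisfies (BSC*) and (UND*). For it, the right side of \eqref{eq:upper} is at most $C\delta+o(1)$. If the corollary failed with a larger constant, a sequence of offending surfaces and windows would contradict this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Fix an even test function $h$ with $h\ge0$ on $\R$, $h\ge1$ on $[-2,2]$, and $\check h$ supported in $[-\frac14,\frac14]$. For $t\in I$ put
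\[
f^t(\rho)=\Big(h\Big(\frac{\rho-t}\delta\Big)+h\Big(\frac{\rho+t}\delta\Big)\Big)^2.
\]
This is an even test function with $T=1/(2\delta)$. The expression being squared is real on $\R\cup i\R$, so $f^t(\rho_j)\ge0$ for all $j$. With $H=1+\max I$,
\[
\int_0^\infty f^t\,d\rho\le C\delta,\qquad\int\big(f^t+(f^t)^2\big)\,d\mu\le C\delta H.
\]
Cover $I$ by at most $2|I|/\delta$ intervals $[t-\delta,t+\delta]$ with $t\in I$. Let $t'$ be the point of $I$ nearest to $t-\tau$. A pair in the sum with $|\rho_j-t|\le\delta$ has $|\rho_k-t'|\le2\delta$, so $f^t(\rho_j)f^{t'}(\rho_k)\ge1$. By Propositions \ref{prop:identity} and \ref{prop:W}, these pairs contribute at most
\[
C\delta H\Big(\frac{\delta\,\|a\|_2^2}{\min(\lambda_1,1)}+\|a\|_\infty^2\int_Xn_{1/\delta}\Big).
\]
Summing over the cover completes the proof.
\end{proof}

\appendix
\section{Examples}\label{app}

In these examples the window is fixed.

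\subsection{Mixing with a very small gap and systole}
Let $O_\ell$ be the hyperbolic orbifold with cone points of orders $2$ and $3$ and one boundary geodesic of length $\ell$. Its fundamental group is $\mathrm{PSL}_2(\mathbb Z)$. As $\ell\to0$, it converges on compact sets to the modular orbifold.

Let $p$ run over the primes, and let $\ell_p\to0$. The principal congruence cover of $O_{\ell_p/p}$ of level $p$ has area $\asymp p^3$, and it has $(p^2-1)/2$ boundary geodesics of length $\ell_p$. Cap each of them with the one-holed torus that covers $O_{\ell_p/6}$ via the commutator subgroup. Call the resulting surface $X_p$. The caps have total area $O(p^2)$.

Fix a connected compact core of the modular orbifold. The corresponding part of $X_p$ is uniformly bi-Lipschitz to the preimage of the core in $\Gamma(p)\backslash\HH$. On it the injectivity radius of $X_p$ tends to infinity. Its Cheeger constant is bounded below, because the associated Cayley graphs of $\mathrm{PSL}_2(\mathbb F_p)$ are expanders \cite{Lub94}. By enlarging the core, we can make this part fill a proportion of $X_p$ arbitrarily close to $1$. So (BSC) and (EXP*) hold.

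For large $p$, the only primitive geodesics of length at most $1$ are the gluing curves. Hence $L(X_p)\asymp p^2\log(1/\ell_p)$. By Theorem \ref{thm:main}, the sequence is quantum mixing exactly when $\log(1/\ell_p)=o(p)$. Its systole is $\ell_p$, and a test function that varies only across one collar shows that $\lambda_1(X_p)\le C\ell_p$.

\subsection{No mixing with a slowly closing gap}
Let $Z_k$ be the $k$-fold cyclic cover of a fixed surface, dual to a nonseparating simple closed curve. Then $\Ch_{1/3}(Z_k)\le C/k$, and every finite cover of $Z_k$ satisfies the same bound. Random covers of $Z_k$ of large degree Benjamini--Schramm converge to $\HH$ \cite{MP23}, and with high probability they have no new eigenvalue below $\frac18$ \cite{MNP22}. Let $k$ tend to infinity slowly compared with the degree. We obtain sequences satisfying (BSC) and (UND) whose gap tends to zero as slowly as we wish in terms of the genus. They fail (EXP*), so they are not quantum mixing.

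\subsection{Property (i) does not imply (EXP*)}
Let $Y_n$ satisfy (BSC), (EXP) and (UND). It has a nonseparating simple closed geodesic of length $O(\log|Y_n|)$ \cite{BS94}. Cut two copies of $Y_n$ along this geodesic and glue them crosswise. The resulting double cover $X_n$ satisfies (BSC) and (UND), but not (EXP*). Choose each $\psi_j$ even or odd under the deck transformation. Then $a_{jj}-\langle a\rangle$ depends only on the even part of $a$, whose expansion involves only eigenvalues of $Y_n$. Thus \eqref{eq:upper} gives (i).

\end{document}
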